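\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfD}{\mathbf{D}}
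\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\vphi}{\varphi}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Weil-Petersson metrics of K\"ahler-Ricci $g$-solitons]{On the Weil-Petersson metrics of generalized K\"ahler-Ricci solitons on singular log Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of klt log Fano pairs with a fibrewise torus action, over a base of any dimension. Suppose that one fibre admits a K\"ahler-Ricci $g$-soliton and that the torus is maximal for this fibre. We prove that, near the corresponding point, the Weil-Petersson current is bi-Lipschitz to an explicit Hermitian form, made from integrals of algebraic volume forms. This form involves neither the solitons nor the weight $g$, and it is definable in $\bR_{\mathrm{an},\exp}$. The estimate is uniform up to the discriminant, and the fibres need not be smoothable. The main step is a Harnack inequality for the defect in Berndtsson's subharmonicity theorem. For smooth K\"ahler-Einstein Fano manifolds we obtain constants depending only on the dimension, with no assumption on automorphisms.
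\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The Weil-Petersson metric of a family of polarized Calabi-Yau manifolds is defined by means of Ricci-flat metrics, but it can be computed without them. By Tian \cite{Tia87} and Todorov \cite{Tod89},
\begin{equation}\label{eq-TT}
\omega_{\WP}=-\ddc\log\int_{X_b}|\Omega_b|^2,
\end{equation}
where $\Omega_b$ is a holomorphic family of volume forms. Much of what is known about this metric near the boundary of moduli starts from \eqref{eq-TT}, see for example \cite{Wan97}.

For Fano varieties, the \emph{existence} of canonical metrics is now an algebraic matter. Han-Li \cite{HL} proved a Yau-Tian-Donaldson theorem, on any klt log Fano pair with a torus action, for the K\"ahler-Ricci $g$-soliton equation
\begin{equation}\label{eq-sol}
g(\bfm_\vphi)\frac{(\ddc\vphi)^n}{n!}=e^{-\vphi}.
\end{equation}
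Here $\bfm_\vphi$ is the moment map and $g$ is a smooth positive function on the moment polytope. This equation, introduced in \cite{BW14}, includes K\"ahler-Einstein metrics, K\"ahler-Ricci solitons and Mabuchi solitons. The resulting moduli spaces are projective, with ample CM line bundle: see \cite{CP21,XZ20,LXZ22} for $g=1$, and \cite{Aps26} for the weighted CM line bundle. Their \emph{metric} geometry is less understood. On the smooth K\"ahler-Einstein locus the Weil-Petersson form is the curvature of the CM line bundle \cite{FS90}, and on smoothable components it extends to a current with continuous potentials \cite{LWX18}. To find its size near a singular fibre, one would expect to need precise asymptotics of the solutions of \eqref{eq-sol} and of their derivatives in the parameters. If all fibres are singular, even the existence of such derivatives is a problem.

We will show that no such information is needed: up to a bounded factor, the Weil-Petersson current is given by a formula like \eqref{eq-TT}.

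We first fix the setting. We write $\ddc=\sqrt{-1}\partial\bar\partial$ and regard real $(1,1)$-forms as Hermitian forms, so that $\ddc f(v)=\partial_v\bar\partial_v f$. Let $B$ be a smooth complex variety. A \emph{family of log Fano pairs} $\pi:(\mcX,\mcD)\to B$ consists of a flat projective morphism with normal connected $n$-dimensional fibres and an effective $\bQ$-divisor $\mcD$ containing no fibre, such that
\[
L=-(K_{\mcX/B}+\mcD)
\]
is $\bQ$-Cartier and $\pi$-ample and every $(X_b,D_b)$ is klt. Let $T$ be a compact torus, possibly trivial, such that $T_\bC$ acts on $(\mcX,\mcD)$ over $B$, effectively on the fibres. We use the canonical lifting of this action to $L$. The moment polytope $P$ and the Duistermaat-Heckman measure do not depend on $b$. Let $B^\circ\subset B$ be a dense Zariski open set over which there is a simultaneous equivariant log resolution $\rho:\mcY\to\mcX$.

Our results are local on $B$. So we may fix $m$ such that $mL$ is relatively very ample, and a frame $s=(s_0,\dots,s_N)$ of $\pi_*(mL)$ made of $T$-eigensections. It gives an embedding $\mcX\subset\bP^N\times B$ and a reference metric
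\[
\vphi^0=\frac1m\log|s|^2,\qquad |s|^2=\sum_i|s_i|^2 .
\]
A metric $\vphi$ on $L|_{X_b}$ defines a measure $e^{-\vphi}$ on $X_b$. The Ding functional is
\[
\bfD_b(\vphi)=\bfL(\vphi)-\bfE_g(\vphi),\qquad \bfL(\vphi)=-\log\int_{X_b}e^{-\vphi},
\]
where $\bfE_g$ is the weighted Monge-Amp\`ere energy relative to $\vphi^0_b$. Its minimizers among $T$-invariant metrics are, up to constants, the solutions of \eqref{eq-sol}.

\begin{definition}
The \emph{Weil-Petersson current} of the $g$-solitons is
\begin{equation}\label{eq-WP}
\omega_{\WP,g}=\ddc\Big(\inf_\vphi\bfD_b(\vphi)\Big)-\frac{1}{\bV_g}\,\pi_*\Big(g(\bfm_{\vphi^0})\frac{(\ddc\vphi^0)^{n+1}}{(n+1)!}\Big),
\end{equation}
where $\bV_g$ is the total mass of the left-hand side of \eqref{eq-sol}.
\end{definition}

The second term removes the dependence on $\vphi^0$. When $g=1$, this is a multiple of the curvature of the CM line bundle with its K\"ahler-Einstein Deligne metric. For smooth families without boundary it is therefore the classical Weil-Petersson form \cite{FS90}.

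\begin{definition}
Let $\bG$ be the centralizer of $T$ in $\mathrm{GL}_{N+1}(\bC)$ and $\fg$ its Lie algebra. For $A\in\bG$ set
\begin{equation}\label{eq-ell}
\ell(b,A)=-\log\int_{X_b}|As|^{-2/m}.
\end{equation}
For $b\in B^\circ$ and $v\in T^{1,0}_bB$ define
\begin{equation}\label{eq-alg}
\omega_{\alg}(v)=\min_{a\in\fg}\ (\ddc\ell)_{(b,I)}(v,a).
\end{equation}
\end{definition}

Thus $\omega_\alg$ is obtained by integrating an algebraic volume form, differentiating twice, and taking a Schur complement. No differential equation has to be solved. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $b_0$ be any point of $B$. Assume that $(X_{b_0},D_{b_0})$ admits a $g$-soliton and that $T_\bC$ is a maximal torus of $\Aut(X_{b_0},D_{b_0})$. Then there are a neighborhood $U$ of $b_0$ and a constant $C$ such that the fibres over $U\cap B^\circ$ admit $g$-solitons, $\omega_\alg$ is smooth on $U\cap B^\circ$, and
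\begin{equation}\label{eq-main}
C^{-1}\omega_\alg\le\omega_{\WP,g}\le C\,\omega_\alg\qquad\text{on }U\cap B^\circ .
\end{equation}
\end{theorem}

When $T$ is trivial, the assumption says that $(X_{b_0},D_{b_0})$ is K-stable. The point $b_0$ may lie anywhere on the discriminant $B\setminus B^\circ$, and the singularities of the special and general fibres are arbitrary klt singularities.

\begin{corollary}\label{cor-main}
In the situation of Theorem \ref{thm-main}, after shrinking $U$:
\begin{enumerate}
\item $\omega_{\WP,g}$ is bi-Lipschitz on $U\cap B^\circ$ to a smooth Hermitian form that is definable in the o-minimal structure $\bR_{\mathrm{an},\exp}$.
\item $\omega_{\WP,g}$ has locally bounded coefficients on $U\cap B^\circ$. In particular its local potentials are $C^{1,\alpha}$ there for every $\alpha<1$.
\item If $(X_{b_0},D_{b_0})$ also admits a $g'$-soliton, then $\omega_{\WP,g}$ and $\omega_{\WP,g'}$ are bi-Lipschitz on $U\cap B^\circ$.
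\end{enumerate}
\end{corollary}

The reason why the solitons drop out is a general property of plurisubharmonic (psh) metrics. Restrict the family to a closed holomorphic disc $\{|\tau|\le r\}$ in $B^\circ$, and write $\av_r$ for the mean over the circle $|\tau|=r$. By a \emph{psh family} we mean a bounded psh metric $\Phi$ on $L$ over a neighborhood of the closed disc. Berndtsson's theorem says that $\bfL(\Phi_\tau)$ is subharmonic in $\tau$. For a bounded $T$-invariant psh metric $\vphi$ on the fibre over $\tau=0$, define its \emph{extension defect} by
\begin{equation}\label{eq-N}
\bfN_r(\vphi)=\inf\big\{\av_r\bfL(\Phi_\tau)-\bfL(\vphi)\big\}\ \ge0,
\end{equation}
where the infimum is over $T$-invariant psh families with $\Phi_0\ge\vphi$.

\begin{theorem}\label{thm-Harnack}
Let $\vphi,\psi$ be bounded $T$-invariant psh metrics on the central fibre with $\osc(\psi-\vphi)\le R$. Then
\[
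\bfN_r(\psi)\le K(R)\,\bfN_r(\vphi),\qquad K(R)=e^{14R+28\sqrt R}.
\]
\end{theorem}

The constant does not depend on the family, the dimension, or $r$. On small discs, $\bfN_r/r^2$ measures $\omega_{\WP,g}$ at a soliton and $\omega_\alg$ at $\vphi^0$. Theorem \ref{thm-Harnack} thus reduces Theorem \ref{thm-main} to an $L^\infty$-estimate for \eqref{eq-sol}.

For smooth Fano manifolds, harmonic theory gives better constants and needs no hypothesis on automorphisms. Let $\vphi$ be a smooth positively curved metric on $-K_X$. For $\kappa\in H^1(X,T_X)$, let $\|\kappa\|^2_\vphi$ be the minimum of $\int_X|\eta|^2_{\ddc\vphi}e^{-\vphi}/\int_Xe^{-\vphi}$ over Dolbeault representatives $\eta$ of $\kappa$. If $\vphi$ is K\"ahler-Einstein, this is the Weil-Petersson norm.

\begin{theorem}\label{thm-smooth}
Let $\mcX\to B$ be a smooth family of Fano manifolds, with $\mcD=0$ and $T$ trivial. Let $\kappa$ be the Kodaira-Spencer class of $v\in T^{1,0}_bB$. For any smooth positively curved $\vphi$ on $-K_{X_b}$, with $R=\osc(\vphi-\vphi^0_b)$, we have
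\[
e^{-R}\|\kappa\|^2_\vphi\le\omega_\alg(v)\le\Big(1+\frac1m\Big)e^{R}\|\kappa\|_\vphi^2 .
\]
In particular there are $m(n)$ and $C(n)$ with the following property. If $\vphi$ is K\"ahler-Einstein, $m=m(n)$ and $s$ is $L^2$-orthonormal at $b$, then $\omega_\alg(v)$ and $\|\kappa\|^2_\vphi$ agree up to a factor $C(n)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm-main} does not cover families in which the rank of the automorphism group jumps at $b_0$. The solitons can then drift to infinity in the space of frames. For smooth K\"ahler-Einstein fibres Theorem \ref{thm-smooth} still applies, but at frames chosen by the metric, and we do not know how to choose such frames algebraically.
\end{remark}

Several ingredients come from earlier work. We rely throughout on positivity of direct images \cite{Ber09,Ber11,GZ15,PaT18}. The iteration in Lemma \ref{lem-ext} is adapted from the $L^p$ extension theorem of Berndtsson-P\u{a}un \cite{BP10}. The $L^\infty$-estimate follows the strategy of Di Nezza-Guedj-Guenancia \cite{DGG23} and Pan-Trusiani \cite{PT23}, who treat K\"ahler-Einstein metrics in one-parameter families. The main new step is Proposition \ref{prop-linear}. It plays an extension theorem against Berndtsson's inequality for a suitable convex function of two psh families.

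The paper is organized as follows. Section \ref{sec-prelim} collects properties of $\bfL$ and $\bfE_g$ in families. In section \ref{sec-Harnack} we prove Theorem \ref{thm-Harnack}, and in section \ref{sec-bound} we bound the soliton potentials. Theorem \ref{thm-main} and Corollary \ref{cor-main} are proved in section \ref{sec-proof}, and Theorem \ref{thm-smooth} in section \ref{sec-smooth}.

\section{Functionals in families}\label{sec-prelim}

\subsection{Functionals on a fibre}
For a $T$-invariant psh metric $\vphi=\vphi^0+u$ of finite energy on $X_b$, put $\vphi_t=\vphi^0+tu$. Then
\[
\bfE_g(\vphi)=\frac1{\bV_g}\int_0^1\int_{X_b}u\,g(\bfm_{\vphi_t})\frac{(\ddc\vphi_t)^n}{n!}\,dt .
\]
We use the following facts from \cite{BW14} and \cite[Sections 2 and 3]{HL}. The functionals $\bfE_g$ and $\bfL$ are increasing, commute with the addition of constants, and are continuous along decreasing sequences. The Ding functional is convex along geodesics, and it attains its infimum if some minimizing sequence has bounded $\sup u-\bfE_g$.

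We call a metric \emph{ambient} if it is the restriction of a smooth strictly psh metric on $\frac1m\mathcal O_{\bP^N}(1)$. By \cite{CGZ13}, every psh metric on $L|_{X_b}$ is a decreasing limit of ambient metrics. By averaging, these can be taken $T$-invariant if the limit is. By Bergman approximation on $\bP^N$, every ambient metric is a uniform limit of metrics $\frac1k\log\sum_i|\sigma_i|^2$ with $\sigma_i\in H^0(X_b,kL)$ and $k\to\infty$ divisible by $m$.

If $\psi$ is ambient and $T$-invariant, then $\bfE_g(\psi|_{X_b})$ is continuous on $B$, being a fibre integral of smooth forms on $\bP^N$. The function $\bfL(\psi|_{X_b})$ is smooth on $B^\circ$. Indeed, in coordinates $(z,b)$ adapted to the simultaneous resolution, $e^{-\psi}$ is $\prod|z_i|^{2a_i}$ times a smooth relative volume form, with constants $a_i>-1$. For the same reason $\ell$ is smooth on $B^\circ\times\bG$.

\subsection{Positivity of direct images}
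We now work over a disc in $B^\circ$. Let $k\ge0$ be a multiple of $m$, and let $\Xi$ be a bounded psh metric on $(k+1)L$ over a neighborhood of the closed disc. The spaces $H^0(X_\tau,kL)$ form a vector bundle $V_k$, with norms
\[
\|S\|_\tau^2=\int_{X_\tau}|S|^2e^{-\Xi_\tau}.
\]

\begin{proposition}[\cite{Ber09,GZ15,PaT18,HPS18}]\label{prop-pos}
For every holomorphic section $\xi$ of $V_k^*$, the function $\log\|\xi\|_\tau$ is subharmonic. In particular, taking $k=0$, $\bfL(\Xi_\tau)$ is subharmonic.
\end{proposition}

To apply the cited results, write $K_\mcY=\rho^*(K_\mcX+\mcD)+E$ and $M=-K_\mcY+\lceil E\rceil+k\rho^*L$. The divisor $\lceil E\rceil$ is effective and exceptional, so $V_k$ is the direct image of $K_\mcY+M$. The metric $\Xi$ and the divisor $\lceil E\rceil-E$ give a psh metric on $M$ whose multiplier ideal is trivial on every fibre. The dual norms are upper semicontinuous by Fatou's lemma, and the optimal $L^2$ extension theorem gives the sub-mean value inequality at every point.

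\begin{lemma}\label{lem-Hardy}
For $\sigma\in H^0(X_0,kL)$ and $\epsilon>0$ there is a holomorphic section $S$ of $V_k$ near the closed disc with $S(0)=\sigma$ and $\av_r\|S\|^2_\tau\le\|\sigma\|_0^2+\epsilon$. If $\Xi$ is $T$-invariant and $\sigma$ is an eigensection, then $S$ can be taken of the same weight.
\end{lemma}

\begin{proof}
Trivialize $V_k$. The norms $\|\cdot\|_\tau$ are uniformly equivalent to a constant norm. Let $H^2$ be the Hardy space, with squared norm $\av_r\|\cdot\|^2_\tau$. Under the bilinear pairing $\av_r\langle\xi,S\rangle$, the annihilator of $\tau H^2$ is the Hardy space of $V_k^*$. So the distance from the constant $\sigma$ to $\tau H^2$ is the supremum of $|\langle\xi(0),\sigma\rangle|$ over polynomials $\xi$ with $\av_r\|\xi\|^2_\tau\le1$. By Proposition \ref{prop-pos} it is at most $\|\sigma\|_0$. Since polynomials are dense in $H^2$, the first claim follows. For the second, project orthogonally to the weight space.
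\end{proof}

\subsection{The weighted energy}
Let $\Phi$ be a smooth $T$-invariant metric over an open subset of $B^\circ$. The form $d(g(\bfm_\Phi))\wedge(\ddc\Phi)^j$ is the contraction of $(\ddc\Phi)^{j+1}$ with a vertical vector field (compare \cite[Section 4.3]{HL}). It follows from Stokes' theorem on $\mcY$ that
\[
\Omega_g(\Phi):=\frac{1}{\bV_g}\pi_*\Big(g(\bfm_\Phi)\frac{(\ddc\Phi)^{n+1}}{(n+1)!}\Big)
\]
is closed, and that $\ddc\bfE_g(\Phi_b)=\Omega_g(\Phi)-\Omega_g(\vphi^0)$. Locally on $B^\circ$ choose a smooth function $e$ with $\ddc e=\Omega_g(\vphi^0)$, and put
\[
\widehat\bfE_g=\bfE_g+e,\qquad\bfW(b)=\inf_\vphi\big(\bfL(\vphi)-\widehat\bfE_g(\vphi)\big).
\]
Then $\omega_{\WP,g}=\ddc\bfW$. The infimum can be taken over $T$-invariant ambient metrics, so $\bfW$ is upper semicontinuous.

\begin{lemma}\label{lem-E}
If $\Phi$ is a bounded $T$-invariant psh metric over an open disc in $B^\circ$, then $\widehat\bfE_g(\Phi_\tau)$ is subharmonic. It is harmonic if $(\ddc\Phi)^{n+1}=0$.
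\end{lemma}

\begin{proof}
For smooth $\Phi$ the formula above gives
\[
0\le\ddc\widehat\bfE_g(\Phi_\tau)\le C\pi_*(\ddc\Phi)^{n+1}.
\]
In general, shrink the disc slightly and extend $g$ positively to a neighborhood of $P$. Let $\vphi'$ be a smooth invariant positively curved metric on a linearized relatively ample bundle on $\mcY$. By \cite{BK07} and averaging, $\Phi+\epsilon\vphi'$ is a decreasing limit of smooth invariant psh metrics. So subharmonicity and the displayed bound hold for $\Phi+\epsilon\vphi'$, by monotone convergence. As $\epsilon\to0$, its energy relative to $\vphi^0+\epsilon\vphi'$ tends to $\bfE_g(\Phi_\tau)$ uniformly in $\tau$, since $\Phi-\vphi^0$ is bounded.
\end{proof}

\section{A Harnack inequality for the extension defect}\label{sec-Harnack}

In this section the disc is fixed and we omit $r$ from the notation. Let $\vphi,\psi$ be as in Theorem \ref{thm-Harnack}, with $R>0$. Fix a $T$-invariant psh family $\Phi$ with $\Phi_0\ge\vphi$, and set
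\[
\delta=\av\bfL(\Phi_\tau)-\bfL(\vphi)\ge0 .
\]
We use the probability measures
\[
\mu=e^{\bfL(\vphi)-\vphi}\ \text{ on }X_0,\qquad\mu_\tau=e^{\bfL(\Phi_\tau)-\Phi_\tau}\ \text{ on }X_\tau,\quad|\tau|=r.
\]
We want to extend $\psi$ so that its mean relative to $\Phi$ increases by at most a multiple of $\delta$. We do this first for exponential means.

\subsection{Exponential means}

\begin{lemma}\label{lem-ext}
For any $t>0$ and $\epsilon>0$ there is a $T$-invariant psh family $\Psi$ with $\Psi_0\ge\psi$ and
\[
\av\Big(\frac1t\log\int e^{t(\Psi-\Phi)}d\mu_\tau\Big)\le\frac1t\log\int e^{t(\psi-\vphi)}d\mu+\frac\delta t+\epsilon .
\]
\end{lemma}

\begin{proof}
Put
\[
I(\Psi)=\av\int_{X_\tau}e^{t\Psi-(t+1)\Phi},\qquad I_0=\int_{X_0}e^{t\psi-(t+1)\vphi}.
\]
By Jensen's inequality and the definition of $\delta$, it suffices to show that $\inf I(\Psi)\le I_0$, where $\Psi$ runs over psh families with $\Psi_0\ge\psi$. We may ignore $T$-invariance, because averaging $\Psi$ over $T$ does not increase the convex functional $I$. Approximating $\psi$ from above, we may assume that $\psi=\frac1k\log\sum_i|\sigma_i|^2$ with $k>t$.

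Given a competitor $\Psi$, apply Lemma \ref{lem-Hardy} with $\Xi=(k-t)\Psi+(t+1)\Phi$. Since $\Psi_0\ge\psi$ and $\Phi_0\ge\vphi$, we have $\sum_i\|\sigma_i\|^2_0\le I_0$. So for any $\epsilon'>0$ there are extensions $S_i$ with $\av\sum_i\|S_i\|_\tau^2\le I_0+\epsilon'$. Then
\[
\Psi'=\frac1k\log\Big(\sum_i|S_i|^2+\epsilon'e^{k\Psi}\Big)
\]
is another competitor. H\"older's inequality for the measure $e^{t\Psi-(t+1)\Phi}$ gives
\[
I(\Psi')\le\big(I_0+\epsilon'+\epsilon'I(\Psi)\big)^{t/k}I(\Psi)^{1-t/k}.
\]
Letting $\epsilon'\to0$ and then minimizing over $\Psi$, we get $\inf I\le I_0^{t/k}(\inf I)^{1-t/k}$. Hence $\inf I\le I_0$.
\end{proof}

\subsection{Linear means}
Taking $t$ small in Lemma \ref{lem-ext} controls the linear mean with an error of order $\sqrt\delta$. This is not enough, since $\delta$ will be of order $r^2$. We will instead show that the gap between the exponential and the linear mean almost satisfies a sub-mean value inequality.

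\begin{proposition}\label{prop-linear}
For any $\epsilon>0$ there is a $T$-invariant psh family $\Psi$ with $\Psi_0\ge\psi$ and
\[
\av\int(\Psi-\Phi)\,d\mu_\tau\le\int(\psi-\vphi)\,d\mu+14(R+\sqrt R)\,\delta+\epsilon .
\]
\end{proposition}

\begin{proof}
Let $t=(R+\sqrt R)^{-1}$ and take $\Psi$ from Lemma \ref{lem-ext}. Write $u=\Psi-\Phi$ and $u_0=\psi-\vphi$. On the circle define
\[
p(\tau)=\frac1t\log\int e^{tu}d\mu_\tau,\qquad q(\tau)=\int u\,d\mu_\tau .
\]
Let $\bar p,\bar q$ be their means, and define $p_0,q_0$ in the same way from $u_0$ and $\mu$. Then
\begin{equation}\label{eq-pbar}
\bar p\le p_0+\eta,\qquad\eta:=\delta/t+\epsilon .
\end{equation}

\textbf{Step 1:} Two convex functions. Put $c=e^{-tR}$, $\lambda=(e^{tR}-e^{-tR})^{-1}$ and $\beta=(1+R)^{-1}$. On $[-R,R]$ define
\[
G(x)=\lambda\Big(\frac{e^{tx}}t-cx\Big),\qquad F(y)=-\log(1-\beta y),
\]
and extend both to $\bR$ by their tangent lines at $\pm R$. Then $F$ and $G$ are convex, with slopes in $[0,1]$. For all real $x,y$,
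\begin{equation}\label{eq-FG}
G(x)\le\lambda\Big(\frac{e^{tx}}t-cx\Big),\qquad e^{-F(y)}\ge1-\beta y .
\end{equation}
The second inequality holds because, outside $[-R,R]$, $e^{-F}$ is convex and tangent to the line $1-\beta y$. Set
\[
w(\tau)=\int G(u-p(\tau))\,d\mu_\tau,\qquad\bar w=\av w,\qquad f=G(u_0-\bar p).
\]
Note that $\osc f\le R$.

\textbf{Step 2:} We claim that
\begin{equation}\label{eq-submean}
\bar w\ge\int f\,d\mu-(1+R)\delta .
\end{equation}
For harmonic polynomials $h,h'$ in $\tau$, consider the metric
\[
\Xi=\Phi+F\big(G(\Psi-\Phi-h)-h'\big).
\]
The right-hand side is convex in $(\Phi,\Psi,h,h')$ and nondecreasing in $\Phi$ and in $\Psi$. So $\Xi$ is a psh family, and
\[
\Xi_0\ge\vphi+F\big(G(u_0-h(0))-h'(0)\big).
\]
Proposition \ref{prop-pos} gives $\bfL(\Xi_0)\le\av\bfL(\Xi_\tau)$. Let $h,h'$ run through the Fej\'er means of the bounded functions $p,w$. They take the values $\bar p,\bar w$ at $0$, and converge boundedly and almost everywhere on the circle. In the limit,
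\[
-\log\int e^{-F(f-\bar w)}d\mu\le\delta-\av\log\int e^{-F(G(u-p)-w)}d\mu_\tau\le\delta .
\]
The last inequality follows from \eqref{eq-FG}, since $G(u-p)-w$ has $\mu_\tau$-mean zero.

If $\bar w\ge\int f\,d\mu$, then \eqref{eq-submean} is trivial. If $\inf f\le\bar w<\int f\,d\mu$, then $|f-\bar w|\le R$, so
\begin{equation}\label{eq-centre}
-\log\int e^{-F(f-\bar w)}d\mu=-\log\Big(1-\beta\int(f-\bar w)\,d\mu\Big)\ge\beta\int(f-\bar w)\,d\mu .
\end{equation}
If $\bar w<\inf f$, then $F(f-\bar w)\ge F(f-\inf f)+\beta(\inf f-\bar w)$, because $F'\ge\beta$ on $[0,\infty)$. So the inequality between the two ends of \eqref{eq-centre} still holds. This proves \eqref{eq-submean}.

\textbf{Step 3:} By \eqref{eq-FG} and the definition of $p$,
\[
\bar w\le\lambda\big(t^{-1}-c(\bar q-\bar p)\big).
\]
On the other hand $|u_0-p_0|\le R$, and $f\ge G(u_0-p_0)-\eta$ by \eqref{eq-pbar}. Hence
\[
\int f\,d\mu\ge\lambda\big(t^{-1}-c(q_0-p_0)\big)-\eta .
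\]
Insert both in \eqref{eq-submean}, and use $(\lambda c)^{-1}=e^{2tR}-1$ and \eqref{eq-pbar}. We get
\[
\bar q-q_0\le e^{2tR}\eta+(e^{2tR}-1)(1+R)\delta .
\]
Now $tR=\sqrt R/(1+\sqrt R)\le1$, so $e^{2tR}-1\le(e^2-1)tR$. Also $tR(1+R)\le R+\sqrt R$. Therefore
\[
\bar q-q_0\le(2e^2-1)(R+\sqrt R)\delta+e^2\epsilon .
\]
Since $2e^2-1<14$ and $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-Harnack}}
Take $\Psi$ from Proposition \ref{prop-linear}. For $0<\theta<1$, the family $(1-\theta)\Phi+\theta\Psi$ is a competitor for $\bfN(\vphi+\theta u_0)$. By Jensen's inequality,
\[
\bfL(\Phi_\tau+\theta u)\le\bfL(\Phi_\tau)+\theta\int u\,d\mu_\tau .
\]
The second derivative of $\theta\mapsto\bfL(\vphi+\theta u_0)$ is minus a variance of $u_0$, so
\[
\bfL(\vphi+\theta u_0)\ge\bfL(\vphi)+\theta\int u_0\,d\mu-\theta^2R^2 .
\]
Subtract these, let $\epsilon\to0$, and take the infimum over $\Phi$. This gives
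\begin{equation}\label{eq-step}
\bfN\big((1-\theta)\vphi+\theta\psi\big)\le\big(1+14\theta(R+\sqrt R)\big)\bfN(\vphi)+\theta^2R^2 .
\end{equation}

Let $y(x)=\bfN((1-x)\vphi+x\psi)$ for $x\in[0,1]$. Adding constants to competitors shows that $y$ is Lipschitz. Apply \eqref{eq-step} with $(1-x)\vphi+x\psi$ in place of $\vphi$ and $(1-x)R$ in place of $R$, and let $\theta\to0$. We find
\[
y'(x)\le14\Big(R+\sqrt{\frac R{1-x}}\Big)y(x)\qquad\text{almost everywhere.}
\]
The coefficient has integral $14R+28\sqrt R$ over $[0,1]$, and Gr\"onwall's lemma finishes the proof. \qed

\section{Uniform estimates for $g$-solitons in families}\label{sec-bound}

From now until the end of section \ref{sec-proof} we assume the hypotheses of Theorem \ref{thm-main}. Write $X=X_{b_0}$ and $\omega_b=\ddc\vphi^0_b$. By \cite[Theorem 1.6]{HL}, the identity component of the centralizer of $T$ in $\Aut(X,D_{b_0})$ is reductive. Its maximal torus $T_\bC$ is central, so it equals $T_\bC$. The same theorem says that $\bfD_{b_0}$ is coercive modulo $T_\bC$. That is, for some $\gamma>0$ and $C$,
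\begin{equation}\label{eq-coer}
\bfD_{b_0}\ge\gamma\,\bfJ_T-C,
\end{equation}
where on any fibre we put
\[
\bfJ(\vphi)=\sup(\vphi-\vphi^0)-\bfE_g(\vphi),\qquad\bfJ_T(\vphi)=\inf_{\sigma\in T_\bC}\bfJ(\sigma^*\vphi).
\]
The existence of a soliton forces the $g$-weighted barycenter of the Duistermaat-Heckman measure to vanish. So $\bfE_g$ and $\bfD_b$ are $T_\bC$-invariant on every fibre.

\begin{proposition}\label{prop-bound}
There are a neighborhood $U$ of $b_0$ and a constant $M$ such that, for each $b\in U\cap B^\circ$, $\bfD_b$ has a minimizer $\vphi_b$ with $-M\le\vphi_b-\vphi^0_b\le0$.
\end{proposition}

We need two lemmas. Write $e^{-\vphi^0_b}=f_b\,\omega_b^n$.

\begin{lemma}\label{lem-Lp}
For some $p>1$, the integrals $\int_{X_b}f_b^p\,\omega_b^n$ are bounded for $b\in B^\circ$ near $b_0$.
\end{lemma}

\begin{proof}
Let $z$ be local coordinates on $\bP^N$. The $m$-th powers of the relative $n$-forms $dz_I$ are holomorphic multiples $h_I$ of a local generator of $m(K_{\mcX/B}+\mcD)$, and $f_b$ is comparable to $(\sum|h_I|^2)^{-1/m}$. The $h_I$ generate an ideal sheaf that does not vanish identically on $X$. After shrinking $B$, choose an effective Cartier divisor $\mathcal G\not\supset X$ whose local equations lie in this ideal. For a small rational $\epsilon>0$, the family $(\mcX,\mcD')$ with $\mcD'=\mcD+\epsilon\mathcal G$ has klt fibres near $b_0$. With $p=1+m\epsilon$, it suffices to bound the masses of the fibre measures defined by a smooth metric on $K_{\mcX/B}+\mcD'$.

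We use weak toroidalization \cite{AK00,ADK13}. It provides a modification $B_1\to B$, with $B_1$ smooth and a simple normal crossing divisor $\Sigma\subset B_1$, and a resolution $\mcY_1\to\mcX_1=\mcX\times_BB_1$ such that $\mcY_1\to B_1$ is toroidal. The toroidal boundary of $\mcY_1$ contains the exceptional locus and the preimages of $\mcD'$ and $\Sigma$. Locally the morphism is monomial. In logarithmic coordinates $w=-\log|z|$, the mass of a fibre in such a chart is at most
\begin{equation}\label{eq-trop}
C\int_{\{w\in\bR^k_{\ge0}:\ \Pi w=y\}}e^{-2A(w)}\,dw .
\end{equation}
Here $\Pi$ is the linear map given by the exponents, $y$ depends on the fibre, and the linear function $A$ is the log discrepancy for $(\mcX_1,\mcD'_1+\pi^*\Sigma)$.

By inversion of adjunction, this pair is log canonical and its lc centers are the preimages of the strata of $\Sigma$ (see \cite[Chapter 4]{Kol23}). At their generic points the pair has simple normal crossings. So $A\ge0$, and a valuation with $A=0$ is determined by its restriction to $B_1$. Thus $\Pi$ is injective on the span of the face $\{A=0\}$. Since $A$ dominates a multiple of the distance to this span, \eqref{eq-trop} is bounded independently of $y$. This bounds the masses over a dense open set, and Fatou's lemma gives the bound on the remaining fibres.
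\end{proof}

Near points of $X^{\rm sm}$ the family is a holomorphic product. So $L^1_{\rm loc}(X^{\rm sm})$-convergence makes sense for functions on nearby fibres.

\begin{lemma}\label{lem-cpt}
Let $b_j\in B^\circ$ tend to $b_0$, and let $\vphi_j=\vphi^0+u_j$ be psh on $X_{b_j}$ with $\sup u_j=0$. A subsequence converges in $L^1_{\rm loc}(X^{\rm sm})$ to a psh metric $\vphi=\vphi^0+u$ on $X$, and along it the following hold.
\begin{enumerate}
\item For continuous $h$ on $\bP^N$, $\limsup_j\sup(u_j-h)\le\sup(u-h)$.
\item If $\alpha>0$ is small enough, $\int e^{-\alpha u_j}\omega_{b_j}^n$ is bounded for large $j$. If $\vphi$ has finite energy, this is true for every $\alpha>0$, and $\bfL(\vphi_j)\to\bfL(\vphi)$.
\item If the $\vphi_j$ are $T$-invariant, then $\limsup_j\bfE_g(\vphi_j)\le\bfE_g(\vphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X^{\rm sm}$ is connected, a subsequence converges to some $u$ that is $\omega_{b_0}$-psh or identically $-\infty$. It extends to $X$ by normality.

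Let $x_j\in X_{b_j}$ tend to $x\in X$. In an affine chart, take a general affine subspace $\Lambda\ni x$ of codimension $n-1$. Then $X\cap\Lambda$ is a curve meeting $X^{\rm sing}$ in a finite set, so it meets a small sphere around $x$ only in $X^{\rm sm}$. Let $\Lambda_j$ be the translate of $\Lambda$ through $x_j$. Apply the maximum principle on the part of $X_{b_j}\cap\Lambda_j$ inside the sphere, and Hartogs' lemma on its boundary. Letting the sphere shrink gives (1). In particular $u\not\equiv-\infty$.

Let $\varpi$ be a linear projection to $\bP^n$ whose center misses $X$. It is finite of a fixed degree $d$ on the nearby fibres. Write $\Tr$ for the sum over its sheets. The function $\chi=\vphi^0-\frac1m\varpi^*\vphi_{\rm FS}$ is smooth near $X$. The functions $\Tr(u_j+\chi)$ are $\frac dm\omega_{\rm FS}$-psh on $\bP^n$, and they converge in $L^1$ to $\Tr(u+\chi)$. Moreover
\[
e^{-\alpha u_j}\le e^{-\alpha\Tr u_j}\circ\varpi,\qquad e^{-\alpha\Tr u}\le\Tr(e^{-d\alpha u}).
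\]
The last function is integrable for small $\alpha$, and for all $\alpha$ if $\vphi$ has finite energy \cite{BBEGZ}. The semicontinuity theorem of Demailly-Koll\'ar \cite{DK01} now bounds $\int e^{-\alpha u_j}\varpi^*\omega_{\rm FS}^n$. The forms $\varpi^*\omega_{\rm FS}^n$ of finitely many projections together dominate a fixed multiple of $\omega^n_b$, so the bounds in (2) follow. With Lemma \ref{lem-Lp} they bound $e^{-u_j}f_{b_j}$ in $L^{p'}(\omega^n_{b_j})$ for some $p'>1$. Small neighborhoods of $X^{\rm sing}\cup D_{b_0}$ have uniformly small $\omega_{b_j}^n$-volume, so $\bfL(\vphi_j)\to\bfL(\vphi)$.

Finally, if $\psi\ge\vphi$ is ambient and $T$-invariant, then $\vphi_j\le\psi+o(1)$ by (1). Hence $\limsup\bfE_g(\vphi_j)\le\bfE_g(\psi|_X)$. Letting $\psi$ decrease to $\vphi$ gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-bound}]
Choose $C_0$ larger than $\bfD_b(\vphi^0)$ for all $b\in B^\circ$ near $b_0$. We claim that there is $R_0>0$ such that, for $b\in B^\circ$ close to $b_0$, no bounded $T$-invariant psh metric satisfies both $\bfD_b\le C_0$ and $\bfJ_T=R_0$.

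Suppose that such metrics $\vphi_j$ exist on $X_{b_j}$ with $b_j\to b_0$. We may arrange that $\sup u_j=0$ and $\bfJ(\vphi_j)\le R_0+1$. Pass to a limit $\vphi$ as in Lemma \ref{lem-cpt}, with $\bfE_g(\vphi_j)\to E_\infty$. Then $\bfE_g(\vphi)\ge E_\infty$, so $\vphi$ has finite energy, and
\[
\bfD_{b_0}(\vphi)+\big(\bfE_g(\vphi)-E_\infty\big)\le C_0 .
\]
By \eqref{eq-coer} there is $C_1$, independent of $R_0$, such that $\bfE_g(\vphi)-E_\infty\le C_1$ and $\bfJ(\sigma^*\vphi)\le C_1$ for some $\sigma\in T_\bC$. By Lemma \ref{lem-cpt}(1) and the invariance of $\bfE_g$,
\[
R_0\le\limsup_j\bfJ(\sigma^*\vphi_j)\le2C_1 .
\]
So the claim holds with $R_0=2C_1+1$.

Along a geodesic from $\vphi^0$ to a bounded metric, $\bfD_b$ is convex and $\bfJ_T$ is continuous. Thus $\bfD_b\le C_0$ implies $\bfJ_T<R_0$ for bounded metrics. It follows that $\bfD_b$ has a minimizer $\vphi_b=\vphi^0+u_b$ with $\sup u_b=0$ and $\bfE_g(\vphi_b)\ge-R_0$. Since $\bfL(\vphi_b)\le C_0$, equation \eqref{eq-sol} gives
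\[
(\ddc\vphi_b)^n\le Ce^{-u_b}f_b\,\omega_b^n .
\]
By Lemmas \ref{lem-Lp} and \ref{lem-cpt}(2), applied to arbitrary sequences $b_j\to b_0$, this density is bounded in $L^{p'}(\omega_b^n)$ for some $p'>1$ and all $b\in B^\circ$ near $b_0$. In the same way there are uniform $\alpha,C>0$ with $\int e^{-\alpha u}\omega_b^n\le C$ for all $\omega_b$-psh $u$ with $\sup u=0$. By \cite[Theorem A]{DGG23}, applied on a resolution, $\|u_b\|_{L^\infty}$ is bounded in terms of these two estimates, $n$ and the volume.
\end{proof}

\section{The algebraic model of the Weil-Petersson current}\label{sec-proof}

\subsection{The Hessian of $\ell$}
By Proposition \ref{prop-pos}, $\ell$ is psh on $B^\circ\times\bG$. Let $\bH\subset\bG$ be the central torus generated by $T_\bC$ and the scalars, with Lie algebra $\fh$. The function $\ell$ is invariant under $T_\bC$, and a scalar $\zeta$ changes it by $\frac1m\log|\zeta|^2$. So $\ddc\ell$ descends to $B^\circ\times\bG/\bH$.

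\begin{lemma}\label{lem-ker}
For $b\in B^\circ$ near $b_0$, the form $(\ddc\ell)_{(b,I)}$ is positive definite on $\fg/\fh$. Consequently $\omega_\alg$ is a smooth semipositive Hermitian form there.
\end{lemma}

\begin{proof}
For $b$ near $b_0$, every $a\in\fg$ whose flow preserves $X_b$ and the support of $D_b$ lies in $\fh$. Otherwise a limit of such unit vectors orthogonal to $\fh$ would give a vector field on $(X,D_{b_0})$ that commutes with $T$ and does not come from $T_\bC$.

Now suppose that $\ddc\ell(0,a)=0$, and let $\xi$ be the vector field on $\bP^N$ induced by $a$. Let $f$ be a smooth real function on $\bP^N$ and $\zeta\in\bC$. If $C$ is large enough in terms of $f$, the metric
\[
\frac1m\log|e^{\tau a}s|^2+2\,\mathrm{Re}(\zeta\tau)\,f\circ e^{\tau a}+C|\zeta\tau|^2
\]
is psh on $X_b\times\{|\tau|\ll1\}$. So $\partial_\tau\partial_{\bar\tau}\bfL\ge0$ at $\tau=0$. This quantity vanishes for $\zeta=0$, hence so does its linear term in $\zeta$. That means
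\[
\int_{X_b}(\xi f+hf)\,e^{-\vphi^0}=0,
\]
where $h=\partial_\tau|_{\tau=0}\big(\ell(b,e^{\tau a})-\frac1m\log|e^{\tau a}s|^2\big)$ is smooth. By linearity this also holds for complex $f$.

Take for $f$ a cutoff function times a local holomorphic function vanishing on $X_b$. We see that $\xi$ is tangent to $X_b$. The identity then says that the divergence of $\xi$ with respect to $e^{-\vphi^0}$ equals $h$ on $X_b^{\rm sm}\setminus D_b$. Near a general point of a component $\{z_1=0\}$ of $D_b$, it follows that $\xi(z_1)/z_1$ is bounded. So $\xi$ is tangent to $D_b$, and $a\in\fh$.
\end{proof}

Shrink $U$ so that Lemma \ref{lem-ker} holds on $U\cap B^\circ$. Fix coordinates on $U$, a point $b\in U\cap B^\circ$ and a vector $v$. Below, $\bfN_r$ refers to the disc $\tau\mapsto b+\tau v$.

\begin{proposition}\label{prop-alg}
We have
\[
\frac m{m+1}\,\omega_\alg(v)\le\liminf_{r\to0}\frac{\bfN_r(\vphi_b^0)}{r^2}\le\limsup_{r\to0}\frac{\bfN_r(\vphi^0_b)}{r^2}\le\omega_\alg(v).
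\]
\end{proposition}

\begin{proof}
The upper bound follows by using the competitors $\frac1m\log|e^{\tau a}s|^2$, $a\in\fg$.

For the lower bound, let $\Phi$ be any competitor and put $\delta=\av_r\bfL(\Phi_\tau)-\bfL(\vphi^0_b)$. Apply Lemma \ref{lem-Hardy} to the sections $s_i|_{X_b}$, with $k=m$ and $\Xi=(m+1)\Phi$. We get $S=A(\tau)s$, where $A$ is holomorphic with values in $\fg$, $A(0)=I$, and
\[
\av_r\log\sum_i\|S_i\|_\tau^2\le-\bfL(\vphi^0_b)+\epsilon .
\]
H\"older's inequality gives
\begin{equation}\label{eq-Holder}
\ell(b+\tau v,A(\tau))\le\Big(1+\frac1m\Big)\bfL(\Phi_\tau)+\frac1m\log\sum_i\|S_i\|_\tau^2 .
\end{equation}
Hence
\begin{equation}\label{eq-frames}
\av_r\ell(b+\tau v,A(\tau))-\ell(b,I)\le\Big(1+\frac1m\Big)\delta+\epsilon .
\end{equation}

It remains to bound the left-hand side from below, uniformly in $A$. We may assume that $\omega_\alg(v)>0$. Let $0<\theta<\omega_\alg(v)$. By Lemma \ref{lem-ker}, $\ddc(\ell-\theta|\tau|^2)$ is positive definite near $(0,I)$ in $\bC\times\bG/\bH$. Take a cutoff function $0\le\chi\le1$ on $\bG/\bH$ with small support and $\chi(I)=1$. For a small $\eta>0$, the function
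\[
\tilde\ell=\ell-\theta\chi|\tau|^2-\eta(1-\chi)
\]
is psh on $\{|\tau|<r_0\}\times\bG$ for some $r_0>0$. Indeed, on the support of $\chi$ the terms involving derivatives of $\chi$ are $O(r_0+\eta)$, and elsewhere $\tilde\ell=\ell-\eta$.

The matrix $A(\tau)$ is invertible outside a finite set, and $\tilde\ell(b+\tau v,A(\tau))$ is bounded above. So this function extends to a subharmonic function of $\tau$. If $r<r_0$ and $\theta r^2\le\eta$, its sub-mean value inequality shows that the left-hand side of \eqref{eq-frames} is at least $\theta r^2$. As $\eta$ and $r_0$ do not depend on $\Phi$, we get $\bfN_r(\vphi^0_b)\ge\frac m{m+1}\theta r^2$ for all small $r$.
\end{proof}

\subsection{The Weil-Petersson potential}

\begin{proposition}\label{prop-W}
For all sufficiently small $r$ and all $r'<r$,
\[
K(2M+3)^{-1}\,\bfN_{r'}(\vphi_b^0)\le\av_r\bfW-\bfW(b)\le K(M)\,\bfN_r(\vphi_b^0).
\]
\end{proposition}

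\begin{proof}
Let $\Phi$ be a competitor for $\bfN_r(\vphi_b)$. By Lemma \ref{lem-E}, $\av_r\widehat\bfE_g(\Phi_\tau)\ge\widehat\bfE_g(\vphi_b)$. Using $\Phi_\tau$ as a test metric for $\bfW$, we get
\[
\av_r\bfW-\bfW(b)\le\av_r\bfL(\Phi_\tau)-\bfL(\vphi_b).
\]
Take the infimum over $\Phi$. The upper bound then follows from Theorem \ref{thm-Harnack} and Proposition \ref{prop-bound}.

For the lower bound, fix $\epsilon>0$ and choose a continuous function $h>\bfW$ on the circle with $\av_rh<\av_r\bfW+\epsilon$. By Proposition \ref{prop-bound} and approximation, each point of the circle lies in an open arc over which some $T$-invariant ambient metric $\psi$ satisfies
\[
(\bfL-\widehat\bfE_g)(\psi)<h,\qquad|\psi-\vphi^0|<M+1 .
\]
Glue finitely many of these by a partition of unity whose overlaps have very small length. We obtain invariant ambient metrics $\psi_\tau$, smooth in $\tau$ on the circle, with $|\psi_\tau-\vphi^0|\le M+1$ on $X_\tau$ and
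\[
\av_r(\bfL-\widehat\bfE_g)(\psi_\tau)\le\av_r\bfW+2\epsilon .
\]

On the part of $\mcY$ over $\{|\tau|<r\}$, let $\Phi$ be the Perron envelope of the psh metrics with boundary values at most $\psi_\tau$. It is $T$-invariant, and $(\ddc\Phi)^{n+1}=0$ by balayage. It attains its boundary values uniformly. A lower barrier is obtained by extending $\psi_\tau$ to a smooth family of ambient metrics over the disc and adding a large multiple of $|\tau|^2-r^2$. An upper barrier is the solution of the linear Dirichlet problem $\operatorname{tr}\ddc\Phi^+=0$, for a fixed K\"ahler metric on $\mcY$. Since $\operatorname{tr}\ddc|\tau|^2>0$, the maximum principle also gives
\[
-M-1\le\Phi-\vphi^0\le M+1+C(r^2-|\tau|^2),
\]
with $C$ independent of $r$ and $\epsilon$. So $\osc(\Phi_0-\vphi^0_b)\le2M+3$ for small $r$.

By Lemma \ref{lem-E}, $\av_r\widehat\bfE_g(\psi_\tau)=\widehat\bfE_g(\Phi_0)$. By Proposition \ref{prop-pos}, $\av_r\bfL(\psi_\tau)\ge\av_{r'}\bfL(\Phi_\tau)$. Therefore
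\[
\av_r\bfW+2\epsilon\ge\bfN_{r'}(\Phi_0)+(\bfL-\widehat\bfE_g)(\Phi_0)\ge\bfN_{r'}(\Phi_0)+\bfW(b).
\]
Apply Theorem \ref{thm-Harnack} to $\Phi_0$ and $\vphi^0_b$, and let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Let $C=(1+\frac1m)K(2M+3)$. By Propositions \ref{prop-alg} and \ref{prop-W}, at every $b\in U\cap B^\circ$ and for every $v$, all limit points of
\[
r^{-2}\big(\av_r\bfW-\bfW(b)\big),\qquad r\to0,
\]
lie between $C^{-1}\omega_\alg(v)$ and $C\omega_\alg(v)$. The function $\bfW$ is finite and upper semicontinuous. By the lower bound and the Blaschke-Privalov criterion, it is subharmonic on every complex line, hence psh.

By the upper bound and Jensen's formula, the Riesz measure of $\bfW$ on a line has finite upper density at every point. So it is absolutely continuous. At Lebesgue points its density $\partial_v\bar\partial_v\bfW$ is the limit above. Thus
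\[
C^{-1}\omega_\alg(v)\le\partial_v\bar\partial_v\bfW\le C\omega_\alg(v)
\]
as distributions on each line parallel to $v$. Fubini's theorem gives \eqref{eq-main}. \qed

\begin{proof}[Proof of Corollary \ref{cor-main}]
Take $U$ semialgebraic. The measures $|As|^{-2/m}$ on $X_b$ form a semialgebraic family, so $\ell$ is definable in $\bR_{\mathrm{an},\exp}$ by the theorem of Comte-Lion-Rolin on parametrized integrals \cite{CLR00}. Derivatives and minima of definable functions are definable, which proves (1). Statement (2) follows from \eqref{eq-main} and elliptic regularity. Statement (3) holds because $\omega_\alg$ does not involve the weight.
\end{proof}

\section{Smooth Fano manifolds}\label{sec-smooth}

In this section we prove Theorem \ref{thm-smooth}. We begin with an infinitesimal counterpart of Theorem \ref{thm-Harnack}, which holds for all Hodge types in the middle degree. The primitivity of harmonic forms used in its proof is well known from the study of higher direct images \cite{BPW22,Nau21}.

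\begin{proposition}\label{prop-mono}
Let $L$ be an ample line bundle on a compact complex $n$-fold $X$, let $p+q=n$, and let $\alpha\in H^q(X,\Omega_X^p\otimes L)$. For a smooth positively curved metric $\vphi$ on $L$, let $Q_\vphi(\alpha)$ be the squared $L^2$-norm of the harmonic representative, computed with $e^{-\vphi}$ and the K\"ahler form $\ddc\vphi$. Then for any two such metrics,
\[
e^{-\sup(\psi-\vphi)}Q_\vphi(\alpha)\le Q_\psi(\alpha)\le e^{-\inf(\psi-\vphi)}Q_\vphi(\alpha).
\]
\end{proposition}

\begin{proof}
Let $\vphi_t=\vphi+t(\psi-\vphi)$ and $\omega_t=\ddc\vphi_t$, and let $D'_t$ be the $(1,0)$-part of the Chern connection. The harmonic representative $u_t$ is smooth in $t$, and $\dot u_t=\bar\partial\gamma_t$ for some $\gamma_t$. In total degree $n$ the Bochner-Kodaira-Nakano identity reads $\Delta''=\Delta'$, so $D_t'u_t=0$. Hence
\[
\omega_t\wedge u_t=\sqrt{-1}(D'_t\bar\partial+\bar\partial D_t')u_t=0,
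\]
and $u_t$ is primitive. By the Hodge-Riemann relations,
\[
Q_{\vphi_t}(\alpha)=c_{p,q}\int_Xu_t\wedge\bar u_t\,e^{-\vphi_t}
\]
for a universal constant $c_{p,q}$. Now differentiate in $t$. The terms containing $\bar\partial\gamma_t$ vanish by Stokes' theorem, because $D'_tu_t=0$. So
\[
\frac d{dt}Q_{\vphi_t}(\alpha)=-\int_X(\psi-\vphi)\,|u_t|^2_{\omega_t}e^{-\vphi_t}\frac{\omega_t^n}{n!},
\]
and the result follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Under the isomorphism $T_X\cong\Omega^{n-1}_X\otimes(-K_X)$ we have $\|\kappa\|^2_\vphi=Q_\vphi(\kappa)/\int e^{-\vphi}$. By Proposition \ref{prop-mono}, $\|\kappa\|_\vphi^2$ and $\|\kappa\|^2_{\vphi^0}$ agree up to a factor $e^R$. So it suffices to show that
\begin{equation}\label{eq-sharp}
\|\kappa\|_{\vphi^0}^2\le\omega_\alg(v)\le\Big(1+\frac1m\Big)\|\kappa\|^2_{\vphi^0}.
\end{equation}

Restrict to a disc tangent to $v$, and let $\Phi$ be any smooth extension of $\vphi^0_b$. Let $V$ be the horizontal lift of $\partial_\tau$ for $\ddc\Phi$. Put $c(\Phi)=\ddc\Phi(V)$ and $\eta_\Phi=\bar\partial V|_{X_b}$, which is a primitive representative of $\kappa$. Berndtsson's curvature formula \cite[Theorem 1.2]{Ber11} gives, at $\tau=0$,
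\begin{equation}\label{eq-curv}
\partial_\tau\partial_{\bar\tau}\bfL(\Phi_\tau)\cdot\int e^{-\vphi^0}=\int c(\Phi)e^{-\vphi^0}+\big\langle(\Delta''+1)^{-1}\eta_\Phi,\eta_\Phi\big\rangle .
\end{equation}
The last term is at least $Q_{\vphi^0}(\kappa)$, with equality if $\eta_\Phi$ is harmonic. Taking $\Phi=\frac1m\log|e^{\tau a}s|^2$ proves the first inequality in \eqref{eq-sharp}.

For the second, write the harmonic representative as $\eta_\Phi+\bar\partial Y$. Both representatives are primitive, so $\iota_Y\omega_b$ is $\bar\partial$-closed. Since $H^{0,1}(X_b)=0$, $Y$ is the $(1,0)$-gradient of a complex function $f$. Replacing $\Phi$ by $\Phi-2\,\mathrm{Re}(\tau f)$ makes $\eta_\Phi$ harmonic. Adding $|\tau|^2$ times a function, we can also make $c(\Phi)=0$ on $X_b$. Then \eqref{eq-curv} gives $\partial_\tau\partial_{\bar\tau}\bfL=\|\kappa\|^2_{\vphi^0}$.

The same curvature formula shows that $V_m$, with the norms defined by $(m+1)\Phi$, has nonnegative curvature at $\tau=0$. Extend the $s_i|_{X_b}$ to holomorphic sections $S_i$ whose covariant derivatives vanish at $0$. Then $\partial_\tau\partial_{\bar\tau}\log\sum\|S_i\|^2_\tau\le0$ at $0$. Inequality \eqref{eq-Holder} is an equality at $\tau=0$, so comparing Laplacians there completes the proof of \eqref{eq-sharp}.

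Finally, the partial $C^0$-estimate of Donaldson-Sun \cite{DS14} provides $m(n)$ such that, on every K\"ahler-Einstein Fano $n$-fold, $-m(n)K_X$ is very ample and its Bergman density is bounded above and below by positive constants depending only on $n$. For an orthonormal frame this bounds $R$ in terms of $n$.
\end{proof}

\begin{thebibliography}{BBEGZ}

\bibitem[ADK13]{ADK13} D. Abramovich, J. Denef, K. Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. 142 (2013).

\bibitem[AK00]{AK00} D. Abramovich, K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).

\bibitem[Aps26]{Aps26} D. Apsley, \emph{Positivity of the CM line bundle on weighted K-moduli spaces}, arXiv:2612.37453.

\bibitem[BBEGZ]{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).

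\bibitem[BW14]{BW14} R. Berman, D. Witt Nystr\"om, \emph{Complex optimal transport and the pluripotential theory of K\"ahler-Ricci solitons}, arXiv:1401.8264.

\bibitem[Ber09]{Ber09} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. 169 (2009).

\bibitem[Ber11]{Ber11} B. Berndtsson, \emph{Strict and non strict positivity of direct image bundles}, Math. Z. 269 (2011).

\bibitem[BP10]{BP10} B. Berndtsson, M. P\u{a}un, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem[BPW22]{BPW22} B. Berndtsson, M. P\u{a}un, X. Wang, \emph{Algebraic fiber spaces and curvature of higher direct images}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[BK07]{BK07} Z. B\l ocki, S. Ko\l odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[CP21]{CP21} G. Codogni, Z. Patakfalvi, \emph{Positivity of the CM line bundle for families of K-stable klt Fano varieties}, Invent. Math. 223 (2021).

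\bibitem[CGZ13]{CGZ13} D. Coman, V. Guedj, A. Zeriahi, \emph{Extension of plurisubharmonic functions with growth control}, J. Reine Angew. Math. 676 (2013).

\bibitem[CLR00]{CLR00} G. Comte, J.-M. Lion, J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000).

\bibitem[DK01]{DK01} J.-P. Demailly, J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 34 (2001).

\bibitem[DGG23]{DGG23} E. Di Nezza, V. Guedj, H. Guenancia, \emph{Families of singular K\"ahler-Einstein metrics}, J. Eur. Math. Soc. 25 (2023).

\bibitem[DS14]{DS14} S. Donaldson, S. Sun, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014).

\bibitem[FS90]{FS90} A. Fujiki, G. Schumacher, \emph{The moduli space of extremal compact K\"ahler manifolds and generalized Weil-Petersson metrics}, Publ. Res. Inst. Math. Sci. 26 (1990).

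\bibitem[GZ15]{GZ15} Q. Guan, X. Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. 181 (2015).

\bibitem[HPS18]{HPS18} C. Hacon, M. Popa, C. Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un}, Contemp. Math. 712 (2018).

\bibitem[HL]{HL} J. Han, C. Li, \emph{On the Yau-Tian-Donaldson conjecture for generalized K\"ahler-Ricci soliton equations}, Comm. Pure Appl. Math. 76 (2023). Numbering refers to the arXiv version of 2020.

\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[LWX18]{LWX18} C. Li, X. Wang, C. Xu, \emph{Quasi-projectivity of the moduli space of smooth K\"ahler-Einstein Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem[LXZ22]{LXZ22} Y. Liu, C. Xu, Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).

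\bibitem[Nau21]{Nau21} P. Naumann, \emph{Curvature of higher direct images}, Ann. Fac. Sci. Toulouse Math. 30 (2021).

\bibitem[PT23]{PT23} C.-M. Pan, A. Trusiani, \emph{K\"ahler-Einstein metrics on families of Fano varieties}, arXiv preprint, 2023.

\bibitem[PaT18]{PaT18} M. P\u{a}un, S. Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. 27 (2018).

\bibitem[Tia87]{Tia87} G. Tian, \emph{Smoothness of the universal deformation space of compact Calabi-Yau manifolds and its Petersson-Weil metric}, in Mathematical aspects of string theory, World Scientific, 1987.

\bibitem[Tod89]{Tod89} A. Todorov, \emph{The Weil-Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi-Yau) manifolds I}, Comm. Math. Phys. 126 (1989).

\bibitem[Wan97]{Wan97} C.-L. Wang, \emph{On the incompleteness of the Weil-Petersson metric along degenerations of Calabi-Yau manifolds}, Math. Res. Lett. 4 (1997).

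\bibitem[XZ20]{XZ20} C. Xu, Z. Zhuang, \emph{On positivity of the CM line bundle on K-moduli spaces}, Ann. of Math. 192 (2020).

\end{thebibliography}
\end{document}
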